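\documentclass[11pt,a4paper]{article}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[boxruled,vlined,linesnumbered]{algorithm2e}
\usepackage{hyperref}

\newcommand{\TS}{\textsc{TimSort}\xspace}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\S}{\mathcal{S}}
\newcommand{\R}{\mathcal{R}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{A Short Proof of the Worst-Case Complexity of TimSort}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auger, Jug\'e, Nicaud and Pivoteau proved that the merge cost of \TS is at most
$1.5\,n\H+\O(n)$, where $\H$ is the entropy of the run lengths, and that the
factor $1.5$ is optimal. We give a short, self-contained proof of this theorem.
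One induction on the height of the stack, using only linear inequalities, shows
that the merge cost is at most $3M+2n$, where $M$ is the sum, over all merges,
of the length of the shorter run merged. The theorem follows because
$2M\le n\H$ for every merge order. As a byproduct, we obtain the explicit bound
$1.5\,n\H+2n$, in which neither constant can be lowered.
\end{abstract}

\section{Introduction}

\TS is the merge sort that Tim Peters wrote for Python in 2002~\cite{Peters},
and that Java later adopted. It cuts its input, from left to right, into maximal
monotonic segments called \emph{runs}. It then merges adjacent runs until only
one is left, in an order that depends only on their lengths. Its performance on
an array of length $n$, with runs of lengths $\ell_1,\ldots,\ell_\rho$, is best
expressed in terms of the entropy
\[
\H=\sum_{i=1}^{\rho}\frac{\ell_i}{n}\log_2\frac{n}{\ell_i}
\le\log_2\rho\le\log_2 n .
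\]

The first proof that \TS runs in time $\O(n\log n)$ is due to Auger, Nicaud and
Pivoteau~\cite{ANP}. Buss and Knop~\cite{BK} found inputs on which its
\emph{merge cost}, the total length of the runs created by merges, is
$(1.5-o(1))\,n\log_2 n$, and conjectured that $1.5$ is the right constant.
Auger, Jug\'e, Nicaud and Pivoteau confirmed this in the extended version
of~\cite{AJNP}, by proving the upper bound $1.5\,n\H+\O(n)$. For comparison,
some more recent merge policies achieve $n\H+\O(n)$~\cite{Juge,MW}. The coarser
bound $\O(n+n\H)$ for \TS has since been derived again from a general
``fast-growth'' property~\cite{GJKY}, but the proof in~\cite{AJNP} is the only
one we know that reaches the constant $1.5$.

That proof splits the merges that follow each push into a starting sequence and
an ending sequence. Starting sequences are bounded by summing a series. Ending
sequences are compared with the variation of the potential
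$\frac32\sum r\log_2 r$. This takes nine more lemmas, which establish further
stack invariants (most of them involving the golden ratio), rule out some
patterns of consecutive merges, and estimate the entropy function in the
remaining situations.

We avoid that analysis by separating the algorithm from the entropy. Let $M$ be
the sum, over all merges, of the length of the shorter of the two runs merged.
In Section~\ref{sec:short}, we prove that the merge cost of \TS is at most
$3M+2n$. The proof is an induction with two cases. It involves no logarithm, and
no stack invariant other than the one \TS was designed to maintain. In
Section~\ref{sec:precise}, we combine this result with the inequality
$2M\le n\H$, which does not depend on the algorithm. This gives the bound
$1.5\,n\H+2n$, and we show that both its constants are optimal. To our
knowledge, the bound $3M+2n$ and the optimal linear term are new.

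Several ingredients come from earlier work. The stack invariant is
Peters's~\cite{Peters}, and the rule that really enforces it is due to de Gouw
\emph{et al.}~\cite{GRBBH}. From~\cite{AJNP} we take the formulation of the
algorithm, the telescoping of $r\log_2 r$, and two ideas: handling as one block
the merges that occur below a long new run, and pairing a lopsided merge with
the next one. Charging a merge to its shorter side is the classical
``small-to-large'' technique. Finally, the inputs that give the lower bound on
the factor $1.5$ are those of Buss and Knop~\cite{BK}, as adapted
in~\cite{AJNP}; we only shorten the computation of their cost.

\section{The merge policy of TimSort}\label{sec:algo}

We study the same algorithm as in the main theorem of~\cite{AJNP}: the core of
the version of \TS found in Python~3.6.5, without its low-level heuristics. It
is given in Algorithm~\ref{alg:ts}, with the case labels of~\cite{AJNP}. We
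identify runs with their lengths, and list stacks from top to bottom.

\begin{algorithm}[ht]
\small
\DontPrintSemicolon
\SetKwInput{KwData}{Note}
\KwData{The current stack, initially empty, is $(r_1,r_2,\ldots)$.
A test that mentions a missing run is false.}
\BlankLine
\ForEach(\tcp*[f]{main loop}){run of the input, from left to right}{
  push this run onto the stack\tcp*[r]{\#1}
  \While(\tcp*[f]{collapse}){true}{
    \lIf{$r_1>r_3$}{merge $r_2$ and $r_3$\tcp*[f]{\#2}}
    \lElseIf{$r_1\ge r_2$}{merge $r_1$ and $r_2$\tcp*[f]{\#3}}
    \lElseIf{$r_1+r_2\ge r_3$}{merge $r_1$ and $r_2$\tcp*[f]{\#4}}
    \lElseIf{$r_2+r_3\ge r_4$}{merge $r_1$ and $r_2$\tcp*[f]{\#5}}
    \lElse{break}
  }
}
\lWhile{two runs or more remain}{merge $r_1$ and $r_2$\tcp*[f]{final loop}}
\caption{\TS}\label{alg:ts}
\end{algorithm}

Merging two runs $u$ and $v$ \emph{costs} $u+v$, and the merge cost $C$ of an
execution is the sum of the costs of its merges. Finding the runs takes linear
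time, and there are only $\rho$ pushes and $\rho-1$ merges, so the running time
is $\O(n+C)$.

We call the inner loop of Algorithm~\ref{alg:ts} a \emph{collapse}. A stack
$\S=(s_1,\ldots,s_h)$ is \emph{stable} if
\begin{equation}\label{eq:stable}
s_{i-1}+s_i<s_{i+1}\qquad\text{for all }1\le i<h,
\end{equation}
where $s_0=0$. Such a stack is strictly increasing, so it triggers none of the
Cases \#2 to \#5, and its suffixes are stable too. We write $(x,\S)$ for the
stack obtained by pushing $x$ onto $\S$. The following fact is well
known~\cite{AJNP,GRBBH}.

\begin{lemma}\label{lem:stable}
The stack is stable before each push, and at the start of the final loop.
\end{lemma}

\begin{proof}
The empty stack is stable, so it suffices to consider the collapse of $(x,\S)$,
with $\S$ stable. Every merge leaves its result in one of the two top positions.
Hence $(r_3,r_4,\ldots)$ always remains a suffix of $\S$, and
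$r_{i-1}+r_i<r_{i+1}$ for $i\ge4$. When the collapse ends, the failure of the
tests \#3, \#4 and \#5 gives this inequality for $i=1$, $2$ and $3$.
\end{proof}

\section{TimSort costs at most three times its shorter runs}\label{sec:short}

This section contains our whole analysis of the upper bound, as far as the
merge policy is concerned.

\begin{theorem}\label{thm:short}
Let $M$ be the sum of $\min\{u,v\}$ over all the merges $(u,v)$ that \TS
performs on an array of length $n$. Then $C\le 3M+2n$.
\end{theorem}

Define the \emph{excess} of a merge between $u$ and $v$ as
\[
e(u,v)=u+v-3\min\{u,v\}=\max\{u-2v,\;v-2u\},
\]
that is, the longer length minus twice the shorter one. We must show that the
excesses of all merges add up to at most $2n$. A merge has a positive excess
only if one run is more than twice as long as the other. This does happen:
pushing $1$ onto $(10,11,40)$ leads to $(11,11,40)$, by a merge of excess $8$.
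Here, however, the next merge has excess $-11$ and makes up for it.

Our first step is to bound the excess incurred by merging the top runs of a
stable stack one after the other, as Case \#2 and the final loop both do.

\begin{lemma}\label{lem:prefix}
Let $(s_1,\ldots,s_h)$ be a stable stack, and let $t_j=s_1+\cdots+s_j$, with
$t_0=0$. Then
\begin{align}
t_{k-1}&\le s_{k+1}-s_1 &&\text{for }1\le k<h,\label{eq:prefix}\\
\sum_{j=2}^{k}e(t_{j-1},s_j)&\le 2s_k-t_k-s_1 &&\text{for }1\le k\le h.
\label{eq:block}
\end{align}
\end{lemma}

\begin{proof}
Summing the inequalities $s_{i-1}<s_{i+1}-s_i$ for $i=1,\ldots,k$
gives~\eqref{eq:prefix}. It follows that $t_i=t_{i-2}+s_{i-1}+s_i\le3s_i$ for
$2\le i\le h$, and $t_i\le3s_i$ also holds for $i=0$ and $i=1$. Thus, for
$2\le j\le h$,
\[
t_{j-1}+2s_{j-1}=t_{j-2}+3s_{j-1}\le3(s_{j-2}+s_{j-1})\le3s_j .
\]
This says that $t_{j-1}-2s_j\le s_j-2s_{j-1}$. Since we also have
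$s_j-2t_{j-1}\le s_j-2s_{j-1}$, we get $e(t_{j-1},s_j)\le s_j-2s_{j-1}$.
Summing for $j=2,\ldots,k$ gives the bound $(t_k-s_1)-2(t_k-s_k)$, which
is~\eqref{eq:block}.
\end{proof}

Our second step is to show that the collapse following the push of a run $x$
has total excess at most $x$. We prove a stronger statement, which lends itself
to induction. Indeed, whenever the two top runs have just been merged, the stack
consists of one run lying on a suffix of the previous stable stack. The collapse
then continues exactly as if that run had just been pushed.

\begin{proposition}\label{pro:collapse}
Let $\S=(s_1,\ldots,s_h)$ be a stable stack, and set $s_{h+1}=+\infty$. For
every $x\ge1$, the total excess $E$ of the merges performed during the collapse
of $(x,\S)$ satisfies
\[
E\le\max\{0,\;x-2s_1\}.
\]
\end{proposition}

\begin{proof}
We proceed by induction on $h$. If $h=0$, there is no merge. If $h\ge1$, we
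distinguish two cases.

\medskip\noindent\textbf{Short run: $x<s_1$.}
Since $\S$ is stable, the tests \#2, \#3 and \#5 fail. So either nothing happens
and $E=0$, or $x+s_1\ge s_2$ and Case \#4 merges $x$ with $s_1$. In the latter
situation, $s_2\le x+s_1<s_1+s_2<s_3$, so Case \#3 then merges $x+s_1$ with
$s_2$. These two merges have total excess
\[
(s_1-2x)+(x+s_1-2s_2)=2(s_1-s_2)-x<0 .
\]
They leave the run $x+s_1+s_2<2s_3$ on top of $(s_3,\ldots,s_h)$. By induction,
the remaining merges have total excess at most $0$. Hence $E\le0$.

\medskip\noindent\textbf{Long run: $x\ge s_1$.}
We prove that $E\le x-2s_1$. Let $k\ge1$ be the least index such that
$x\le s_{k+1}$, so that
\[
s_k\le x\le s_{k+1}.
\]
Case \#2 occurs exactly $k-1$ times in a row, and leads to the stack
$(x,t_k,s_{k+1},\ldots,s_h)$. By~\eqref{eq:block}, these merges have total
excess at most $2s_k-t_k-s_1$.

If the collapse ends here, then $t_k>x\ge s_1$. This forces $k\ge2$, so that
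$t_k\ge s_k+s_1$ and $E\le s_k-2s_1\le x-2s_1$.

Otherwise, the next merge is between $x$ and $t_k$, and leaves $x+t_k$ on top of
$(s_{k+1},\ldots,s_h)$. By induction,
\begin{equation}\label{eq:step}
E\le(2s_k-t_k-s_1)+e(x,t_k)+\max\{0,\;x+t_k-2s_{k+1}\}.
\end{equation}
\begin{itemize}
\item If $t_k\le x$, then $e(x,t_k)=x-2t_k$, and the last term
of~\eqref{eq:step} is zero because $t_k\le x\le s_{k+1}$. Hence
$E\le x+2s_k-3t_k-s_1\le x-t_k-s_1\le x-2s_1$.

\item If $t_k>x$, then $e(x,t_k)=t_k-2x$, so the first two terms
of~\eqref{eq:step} add up to $2(s_k-x)-s_1\le-s_1$. The last term is at most
$s_k-s_1$: it is zero if $k=h$, and if $k<h$, then~\eqref{eq:prefix} gives
$x+t_k-2s_{k+1}\le t_k-s_{k+1}\le s_k-s_1$. Hence
$E\le s_k-2s_1\le x-2s_1$.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:short}]
By Lemma~\ref{lem:stable} and Proposition~\ref{pro:collapse}, the merges of the
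main loop have total excess at most $\ell_1+\cdots+\ell_\rho=n$. The final loop
starts from a stable stack $(s_1,\ldots,s_h)$ with $t_h=n$, and merges $t_{j-1}$
with $s_j$ for $j=2,\ldots,h$. By~\eqref{eq:block}, its total excess is at most
$2s_h-n\le n$. Therefore $C-3M\le2n$.
\end{proof}

\section{Precise worst-case complexity}\label{sec:precise}

We can now recover the main theorem of~\cite{AJNP}, with an explicit linear
term.

\begin{theorem}\label{thm:main}
On every array of length $n$ whose run lengths have entropy $\H$, the merge cost
of \TS is at most $\frac32\,n\H+2n$. Moreover, if $\kappa$ and $\lambda$ are
constants such that the merge cost is always at most $\kappa n\H+\lambda n$,
then $\kappa\ge3/2$ and $\lambda\ge2$.
\end{theorem}

Since the running time is $\O(n+C)$ and $\H\le\log_2\rho$, the other bounds
of~\cite{AJNP} on this algorithm follow at once.

\begin{corollary}
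\TS runs in time $\O(n+n\H)$, and thus in time $\O(n+n\log\rho)$ and
$\O(n\log n)$.
\end{corollary}

We begin with the lower bounds. Every sequence of integers $\ell_i\ge2$ is the
sequence of run lengths of some array, namely the concatenation of the arrays
$(1,2,\ldots,\ell_i)$. So it is enough to describe run lengths.

\begin{proposition}[Buss and Knop~\cite{BK}]\label{pro:lower}
For every $n\ge2$, there is an array of length $n$ on which the merge cost of
\TS is at least $\frac32\,n\log_2n-6n$.
\end{proposition}

\begin{proof}
We define a sequence $\R(n)$ of run lengths, with sum $n$, and a number $c(n)$.
For $2\le n\le6$, let $\R(n)=\langle n\rangle$ and $c(n)=0$. For $n\ge7$, let
$a=\lfloor n/2\rfloor$ and $b=\lceil n/2\rceil-2$, so that $2\le b<a\le b+2$ and
$a+b+2=n$. Using a dot for concatenation, we set
\[
\R(n)=\R(a)\cdot\R(b)\cdot\langle2\rangle
\qquad\text{and}\qquad
c(n)=c(a)+c(b)+\lceil n/2\rceil+n .
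\]

We claim that, if $(n,\S)$ is stable, then running the main loop on $\R(n)$ from
the stack $\S$ produces $(n,\S)$, at cost $c(n)$. This is clear for $n\le6$. For
$n\ge7$, the stacks $(a,\S)$ and $(b,a,\S)$ are stable, because $b<a$ and
$a+b<n$. By induction, reading $\R(a)\cdot\R(b)$ produces $(b,a,\S)$, at cost
$c(a)+c(b)$. The last push gives $(2,b,a,\S)$. Since $2\le a\le b+2$, the two
top runs are merged, at cost $b+2=\lceil n/2\rceil$. The run $b+2$ is at least
$a$, and is shorter than every run of $\S$. Thus Case \#3 applies, costs $n$,
and yields the stable stack $(n,\S)$. This proves the claim. Taking $\S$ empty
shows that \TS has merge cost $c(n)$ on $\R(n)$.

Now let $f(z)=z\log_2(z/16)$. This function is convex, and $2f(z/2)=f(z)-z$. We
prove by induction that $c(n)\ge3+\frac32f(n+2)$. For $2\le n\le6$, this holds
because $f(n+2)\le-4$. For $n\ge7$, we have $(a+2)+(b+2)=n+2$, so convexity
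gives
\[
c(n)\ge6+\tfrac32\bigl(f(n+2)-(n+2)\bigr)+\tfrac32n=3+\tfrac32f(n+2).
\]
If $n\ge16$, it follows that $c(n)\ge\frac32f(n)=\frac32n\log_2n-6n$. If $n<16$,
this last quantity is negative, and there is nothing to prove.
\end{proof}

For the upper bound, it only remains to compare $M$ with the entropy. This is
the weighted form of the small-to-large argument.

\begin{lemma}\label{lem:entropy}
In whatever order the runs $\ell_1,\ldots,\ell_\rho$ are merged into one run,
the sum $M$ of the shorter lengths satisfies $2M\le n\H$.
\end{lemma}

\begin{proof}
The function $H(p)=-p\log_2p-(1-p)\log_2(1-p)$ is concave, with $H(0)=0$ and
$H(1/2)=1$, so $H(p)\ge2p$ on $[0,1/2]$. Hence, merging two runs $u\le v$
increases the sum of $r\log_2r$ over all current runs $r$ by
\[
(u+v)\log_2(u+v)-u\log_2u-v\log_2v
=(u+v)\,H\!\left(\frac{u}{u+v}\right)\ge2u .
\]
Over all merges, this sum increases by
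$n\log_2n-\sum_i\ell_i\log_2\ell_i=n\H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:short} and Lemma~\ref{lem:entropy} give
\[
C\le3M+2n\le\tfrac32\,n\H+2n .
\]
Conversely, assume that $C\le\kappa n\H+\lambda n$ on all arrays. Since
$0\le\H\le\log_2n$, Proposition~\ref{pro:lower} forces $\kappa\ge3/2$. Finally,
consider the run lengths $\langle2,n-4,2\rangle$, with $n\ge6$ (Wild~\cite{Wild}
uses inputs of the same shape for top-down merge sort). \TS merges the first two
runs, and then merges the result with the third one, so $C=2n-2$. Since
$n\H=\O(\log n)$ on these inputs, we must have $\lambda\ge2$.
\end{proof}

\section{Conclusion}

The constant $3/2$ in the complexity of \TS is the quotient of two simpler ones.
The numerator comes from the merge policy: up to a linear term, \TS pays at most
$3$ for each element of the shorter run of each merge. The denominator comes
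from the entropy: each such element accounts for at least $2$ of the $n\H$ bits,
whatever the policy. The inputs of Buss and Knop make both estimates
asymptotically tight at once.

Our proof relies on Case \#5 through Lemma~\ref{lem:stable}. It therefore does
not cover the original version of \TS, which lacks that case, and for which a
separate analysis is given in~\cite{AJNP}.

\end{document}
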